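\documentclass{amsart}
\usepackage{a4wide,amssymb}

\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Q}{\mathcal Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Isometries of spheres and comparison of volumes]{Isometries between the spheres of finite-dimensional Banach spaces are linear: a proof by comparing volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Banakh proved that isometries between the unit spheres of absolutely smooth $2$-dimensional Banach spaces extend to linear isometries. We give a short proof of this theorem, which needs no smoothness and works in every finite dimension. Once both unit balls are in John position, an isometry of the spheres has a Lipschitz extension that does not increase volume. A comparison of the volumes of the two balls then forces this extension to be linear.
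\end{abstract}
\maketitle

\section{Introduction}

A real Banach space is determined by its metric. Mazur and Ulam \cite{MU} showed that bijective isometries of Banach spaces are affine, and Mankiewicz \cite{Man} showed that it is enough for the isometry to be given between the unit balls. The corresponding question for spheres goes back to \cite{Tingley}. We write $B_X$ for the closed unit ball of a Banach space $X$, and $S_X$ for its unit sphere, endowed with the distance $\|x-y\|_X$.

\begin{problem}[Tingley]\label{pr:T}
Is every isometry of $S_X$ onto $S_Y$ the restriction of a linear isometry of $X$ onto $Y$?
\end{problem}

Kadets and Mart\'\i n \cite{KM} gave a positive answer for finite-dimensional polyhedral spaces, and Cabello S\'anchez \cite{San} for planes that are not strictly convex. Banakh \cite{Ban} treated the {\em absolutely smooth} planes, whose spheres have a unit speed parameterization with locally absolutely continuous derivative.

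\begin{theorem}[Banakh]\label{t:B}
If $X$ and $Y$ are absolutely smooth $2$-dimensional Banach spaces, then every isometry $f:S_X\to S_Y$ is the restriction of a linear isometry of $X$ onto $Y$.
\end{theorem}

The proof in \cite{Ban} recovers two curvatures of the sphere from asymptotic expansions of distances and then applies a uniqueness theorem for differential equations. The remaining planes were handled in \cite{BCS} and \cite{Ban2}; the latter paper uses Theorem~\ref{t:B} as one of its cases.

Two preprints of September 2026 go further. Nakamura and Tanaka \cite{NT} proved that finite-dimensional spaces with isometric spheres are linearly isometric, using null Lagrangians and convex bodies generated by the minors of linear contractions.\footnote{We describe the version of \cite{NT} entitled {\em Rigidity of unit spheres in finite-dimensional real normed spaces}, which does not extend the given isometry. The same preprint is also listed as {\em Affine rigidity of convex boundaries in finite-dimensional normed spaces}. That title suggests a stronger conclusion, but we have not seen the corresponding text.} OpenAI \cite{OAI} solved Problem~\ref{pr:T} for all Banach spaces. That proof maximizes the defect of the radial extension of $f$, aligns two extremal chords by a fixed point argument, excludes the resulting configuration by a case analysis of secant inequalities, and ends with the Mazur--Ulam theorem.

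The purpose of this paper is to give a short proof of Theorem~\ref{t:B}. Neither the smoothness nor the value of the dimension plays a role in it, so we prove the following statement. It is a special case of the theorem of \cite{OAI}, and only the proof is claimed to be new.

\begin{theorem}\label{t:main}
Let $X,Y$ be real Banach spaces of the same finite dimension $n\ge1$. Every bijective isometry $f:S_X\to S_Y$ is the restriction of a linear isometry of $X$ onto $Y$.
\end{theorem}

Theorem~\ref{t:B} is contained in the case $n=2$. In that case bijectivity is automatic, because a proper subset of a circle contains no topological circle.

The proof has no case distinctions and uses no earlier result on isometries of Banach spaces or of their spheres. Its only nontrivial inputs are two textbook facts, stated in Section~\ref{s:tools}. In Section~\ref{s:John} we choose Euclidean coordinates adapted to each of the two norms. In Section~\ref{s:ext} we extend $f$ to a map $F$ whose partial derivatives satisfy $\sum_{j}|\partial_jF|^2\le n$. In Section~\ref{s:vol} we show that such a map either decreases the volume of $B_X$ or is affine on $B_X$. Since $F(B_X)$ contains $B_Y$, and we are free to assume that $B_Y$ has the larger volume, the second alternative holds. This is the content of Section~\ref{s:main}.

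The ingredients are not ours. Lemma~\ref{l:John} is John's theorem \cite{John}, see also \cite{Ball}; we prove it by the extremal argument of Kiefer and Wolfowitz \cite{KW}. Extending scalar functions and averaging them into a map that does not increase volume is a method of Burago and Ivanov \cite{BI}, and its combination with the John ellipsoid is due to Ivanov \cite{Iv}. Lemma~\ref{l:rigid} is an elementary case of the Lipschitz--volume rigidity used in \cite{BI}. Basso, Creutz and Soultanis \cite{BaCS} applied these ideas to show that Euclidean convex bodies are the unique minimal fillings of their boundaries. Lipschitz extensions and volumes were applied to Problem~\ref{pr:T} in \cite{NT}, which is the closest earlier work on that problem. Our contribution is the observation that when {\em both} spaces are in John position, the case of equality in a single volume inequality gives the linearity of $f$ itself.

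\section{Two tools from Analysis and Topology}\label{s:tools}

The symbols $\la\cdot,\cdot\ra$, $|\cdot|$ and $\lambda$ denote the standard inner product, the Euclidean norm and the Lebesgue measure on $\IR^n$. By $O(x,r)$ we denote the open Euclidean ball with center $x$ and radius $r$. A {\em convex body} is a compact convex set with nonempty interior. A map is {\em non-expanding} if it is $1$-Lipschitz.

The first tool consists of Rademacher's theorem and an immediate consequence of the area formula, see \cite[\S3.1 and \S3.3]{EG}.

\begin{lemma}\label{l:area}
Lipschitz maps $\IR^n\to\IR^k$ are differentiable almost everywhere. If $F:\IR^n\to\IR^n$ is Lipschitz and $E\subseteq\IR^n$ is measurable, then $F(E)$ is measurable and
$$\lambda(F(E))\le\int_E|\det F'(x)|\,dx.$$
\end{lemma}

The second tool is Brouwer's no-retraction theorem, see \cite[Corollary 2.15]{Hat}.

\begin{lemma}\label{l:Brouwer}
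If $K\subseteq\IR^n$ is a convex body, then no continuous map $K\to\partial K$ fixes all points of $\partial K$.
\end{lemma}

\section{The John position of a norm}\label{s:John}

For a norm $\|\cdot\|$ on $\IR^n$ consider its dual ball
$$B^*=\{v\in\IR^n:\la v,x\ra\le\|x\|\mbox{ for all }x\in\IR^n\}.$$

\begin{definition}\label{d:John}
A norm $\|\cdot\|$ on $\IR^n$ is {\em in John position} if
\begin{enumerate}
\item $\|x\|\le|x|$ for all $x\in\IR^n$;
\item there are vectors $v_1,\dots,v_m\in B^*$ and positive numbers $c_1,\dots,c_m$ such that
$$\sum_{i=1}^mc_i=n\quad\mbox{and}\quad\sum_{i=1}^mc_i\la v_i,x\ra v_i=x\quad\mbox{for all }x\in\IR^n.$$
\end{enumerate}
\end{definition}

\begin{lemma}[John]\label{l:John}
Every $n$-dimensional Banach space is linearly isometric to $\IR^n$ with a norm in John position.
\end{lemma}

\begin{proof}
Start with any coordinates, and let $\Q$ be the convex hull of the matrices $n\,vv^{\top}$, where $v\in B^*$. This is a compact set of positive semidefinite matrices, and it contains $\e I$ for small $\e>0$. So the determinant attains its maximum on $\Q$ at a positive definite matrix $M$. The change of coordinates $x\mapsto M^{1/2}x$ replaces $B^*$ by $M^{-1/2}B^*$ and $\Q$ by $M^{-1/2}\Q M^{-1/2}$. Hence we may assume that $M=I$.

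The inclusion $I\in\Q$ is condition (2). For $v\in B^*$ and small $t>0$, the maximality of $\det I$ gives
$$1\ge\det\big((1-t)I+t\,n\,vv^{\top}\big)=1+t\,n\,(|v|^2-1)+o(t).$$
Thus $|v|\le1$, and $\|x\|=\max_{v\in B^*}\la v,x\ra\le|x|$, which is condition (1).
\end{proof}

\section{Extending non-expanding maps}\label{s:ext}

\begin{lemma}\label{l:ext}
Let $X=(\IR^n,\|\cdot\|_X)$ and $Y=(\IR^n,\|\cdot\|_Y)$ have norms in John position, and let $S\subseteq X$ be nonempty and compact. Every non-expanding map $f:S\to Y$ extends to a Lipschitz map $F:\IR^n\to\IR^n$ such that
\begin{equation}\label{eq:HS}
\sum_{j=1}^n|\partial_jF|^2\le n\quad\mbox{almost everywhere.}
\end{equation}
\end{lemma}

\begin{proof}
Take the vectors $v_i$ and numbers $c_i$ given by Definition~\ref{d:John}(2) for the space $Y$. By Definition~\ref{d:John}(1) for the space $X$,
$$|\la v_i,f(s)\ra-\la v_i,f(t)\ra|\le\|f(s)-f(t)\|_Y\le\|s-t\|_X\le|s-t|\quad\mbox{for }s,t\in S.$$
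Therefore McShane's formula \cite{McS}
$$g_i(x)=\min_{s\in S}\big(\la v_i,f(s)\ra+|x-s|\big)$$
defines a function $g_i:\IR^n\to\IR$ that is non-expanding for the Euclidean norm and equals $\la v_i,f\ra$ on $S$. Put
$$F(x)=\sum_{i=1}^mc_i\,g_i(x)\,v_i.$$
This map is Lipschitz, and $F=f$ on $S$ by Definition~\ref{d:John}(2).

The same condition gives $\sum_ic_i\la v_i,w\ra^2=|w|^2$ for all $w\in\IR^n$. At almost every point all $g_i$ are differentiable, with $|\nabla g_i|\le1$. At such a point the Cauchy--Schwarz inequality yields
$$|\partial_jF|^2=\sum_{i=1}^mc_i\,\partial_jg_i\,\la v_i,\partial_jF\ra\le\Big(\sum_{i=1}^mc_i(\partial_jg_i)^2\Big)^{1/2}|\partial_jF|.$$
So $|\partial_jF|^2\le\sum_ic_i(\partial_jg_i)^2$. Summing over $j$, we get $\sum_j|\partial_jF|^2\le\sum_ic_i|\nabla g_i|^2\le n$.
\end{proof}

\section{Rigidity in the volume inequality}\label{s:vol}

\begin{lemma}\label{l:rigid}
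Let $F:\IR^n\to\IR^n$ be a Lipschitz map satisfying \eqref{eq:HS}, and let $K\subseteq\IR^n$ be a convex body. If $\lambda(F(K))\ge\lambda(K)$, then there are an orthogonal matrix $A$ and a vector $b$ such that $F(x)=Ax+b$ for all $x\in K$.
\end{lemma}

\begin{proof}
All distances in this proof are Euclidean.
\smallskip

1. {\em The derivative $F'$ is orthogonal almost everywhere on $K$.} The squares of the singular values of $F'$ have sum $\sum_j|\partial_jF|^2\le n$ and product $(\det F')^2$. By the inequality of arithmetic and geometric means, $|\det F'|\le1$ almost everywhere, with equality only where $F'$ is orthogonal. By Lemma~\ref{l:area},
\begin{equation}\label{eq:vol}
\lambda(F(E))\le\int_E|\det F'|\le\lambda(E)\quad\mbox{for every measurable }E.
\end{equation}
For $E=K$ our assumption turns both inequalities into equalities. Hence $|\det F'|=1$ almost everywhere on $K$, which proves the claim.
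\smallskip

2. {\em The map $F$ is non-expanding on the interior of $K$.} Let $x,y$ be interior points. By Fubini's theorem, for almost every small vector $z$ the derivative $F'$ exists and is orthogonal at almost every point of the segment $[x+z,y+z]$. Integrating along this segment, we get $|F(x+z)-F(y+z)|\le|x-y|$. Now let $z\to0$.
\smallskip

3. {\em The map $F$ preserves distances near each interior point of $K$.} Suppose that $O(p,2\delta)\subseteq K$. Take distinct points $x,y\in O(p,\delta)$ and put $r=\frac12|x-y|$. The balls $O(x,r)$ and $O(y,r)$ are disjoint and lie in the interior of $K$. Denote their union by $U$. By Step 2, the set $F(U)$ is contained in $V=O(F(x),r)\cup O(F(y),r)$. Applying \eqref{eq:vol} to $K\setminus U$, we obtain
$$\lambda(K)\le\lambda(F(K))\le\lambda(F(K\setminus U))+\lambda(V)\le\lambda(K)-\lambda(U)+\lambda(V).$$
Thus $\lambda(V)\ge\lambda(U)$, so the two open balls forming $V$ cannot overlap. This means that $|F(x)-F(y)|\ge2r=|x-y|$, and the opposite inequality holds by Step 2.
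\smallskip

A distance-preserving map of a Euclidean ball into $\IR^n$ preserves the inner products $\la x-p,y-p\ra$, and so has the form $x\mapsto Ax+b$ with $A$ orthogonal. By Step 3, the map $F$ has this form near each interior point of $K$. The interior is connected, so $A$ and $b$ do not depend on the point. By continuity, $F(x)=Ax+b$ on all of $K$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

By Lemma~\ref{l:John}, we may assume that each of the spaces $X,Y$ is $\IR^n$ with a norm in John position. The theorem holds for $f$ if and only if it holds for $f^{-1}$, so we may also assume that
$$\lambda(B_X)\le\lambda(B_Y).$$
Let $F:\IR^n\to\IR^n$ be the extension of $f$ given by Lemma~\ref{l:ext}.

We claim that $B_Y\subseteq F(B_X)$. Otherwise $F(B_X)$ misses a point $y\in B_Y$. This is an interior point of $B_Y$, because $F(S_X)=S_Y$. Let $\pi:Y\setminus\{y\}\to S_Y$ be the central projection from $y$. Then $f^{-1}\circ\pi\circ F$ is a continuous map $B_X\to S_X$ that fixes all points of $S_X$, which contradicts Lemma~\ref{l:Brouwer}.

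Consequently $\lambda(F(B_X))\ge\lambda(B_Y)\ge\lambda(B_X)$. By Lemma~\ref{l:rigid}, there are an orthogonal matrix $A$ and a vector $b$ such that $f(x)=Ax+b$ for all $x\in S_X$. The set $S_Y=A(S_X)+b$ is symmetric about both $0$ and $b$, and hence is invariant under the translation by $2b$. As it is bounded, $b=0$. So the invertible linear map $A$ extends $f$ and maps $S_X$ onto $S_Y$. By homogeneity, $\|Ax\|_Y=\|x\|_X$ for all $x\in X$. \qed

\begin{remark}
It suffices to assume in Theorem~\ref{t:main} that $X$ is finite-dimensional. Then $S_Y$ is compact, so $Y$ is finite-dimensional too, and the dimensions agree because the spheres are homeomorphic.
\end{remark}

\end{document}
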